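\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Scr{\mathscr}
\DeclareMathOperator\Exp{Exp}
\let\eps\varepsilon

\begin{document}

\title{A first moment argument for coalescence on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In linear coalescence, the real line is cut into alternately red and blue intervals of independent random lengths, and an interval shorter than both its neighbours may change colour and merge with them. Balister, Bollob\'as, Lee and Narayanan proved, with the help of a computer, that blue takes over the line when the blue lengths dominate a suitable shifted exponential distribution and the red lengths are dominated by a suitable Pareto distribution. We give a short, self-contained proof of their theorem, with a marginally better constant, that can be checked by hand. The proof rests on a potential that never increases under recolouring, and it follows only the mean of this potential rather than its distribution.
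\end{abstract}

\maketitle

\section{Introduction}
This paper concerns a model of competition between two colours on the real line, known as \emph{linear coalescence}. Let $\P_R$ and $\P_B$ be probability distributions on the positive reals. Partition the line into half-open intervals
\[
\dots,\ B_{-1},\ R_{-1},\ B_0,\ R_0,\ B_1,\ R_1,\ \dots,
\]
listed from left to right with $B_0$ starting at the origin, where the $R_i$ are red with lengths drawn from $\P_R$, the $B_i$ are blue with lengths drawn from $\P_B$, and all lengths are independent. The endpoints of these intervals are the \emph{boundary-points}. If a monochromatic interval $(x,y]$ is shorter than both its neighbours, then we may \emph{recolour} it: it takes the colour of its neighbours, the three intervals become one, and the boundary-points $x$ and $y$ are deleted.

A sequence of recolourings is \emph{complete} if every interval that becomes available for recolouring is recoloured at some step. We say that \emph{blue wins} if, almost surely, every point of the line is eventually blue under every complete sequence. As in~\cite{BBLN}, we assume throughout that at least one of $\P_R$ and $\P_B$ is non-atomic. Almost surely, then, no boundary-point is the midpoint of two others, so adjacent intervals never have equal lengths; we discard the exceptional null event. The following question is due to Holroyd (see~\cite{BBLN}).

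\begin{problem}\label{p:main}
Which conditions on $\P_R$ and $\P_B$ ensure that blue wins?
\end{problem}

When $\P_R=\P_B$, the process is a classical model of coarsening, and its length distribution can be analysed exactly; see Bray, Derrida and Godr\`eche~\cite{BDG} and Gallay and Mielke~\cite{GM}. The asymmetric case was taken up by Balister, Bollob\'as, Lee and Narayanan~\cite{BBLN}. The obstacle here is a lack of monotonicity: lengthening a blue interval can help red, since red acquires the extra length if that interval is recoloured. Indeed, it is shown in~\cite{BBLN} that no ratio between the two means is large enough to guarantee a win.

The main theorem of~\cite{BBLN} is nevertheless a positive answer to Problem~\ref{p:main}. Its proof, the only one we know of, maintains lower bounds for blue lengths and upper bounds for the `red-content' of the stretches between them, and it shows that the latter remain dominated by a Pareto distribution. This calls for a case analysis of how two stretches interact, and for a tail inequality for random sums of Pareto variables whose constant is verified by computer. Our aim is to give a proof that needs neither.

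\section{Our results}
We write $\Exp(\beta)$ for the exponential distribution with mean $\beta$, and $t+\Exp(\beta)$ for its translate by $t$. Following~\cite{BBLN}, we let $\Scr{F}(\lambda)$ denote $1+\Exp(\lambda)$, we let $\Scr{G}(a)$ denote the distribution on $[1,\infty)$ that gives mass $(a+1)^2/(a+x)^2$ to $[x,\infty)$ for each $x\ge1$, and we write $\succcurlyeq$ for stochastic domination.

\begin{theorem}\label{t:main}
Let $\Lambda=13.05$. If $\P_B\succcurlyeq\Scr{F}(\lambda)$ and $\Scr{G}(a)\succcurlyeq\P_R$ for some $\lambda\ge\Lambda$ and $a\in[0,1]$, then blue wins.
\end{theorem}

This contains the main theorem of~\cite{BBLN}, which asserts the same for some $\Lambda<14$, all $\lambda>\Lambda$ and all $a\in[0,1)$; the value obtained there is $\Lambda=13.06207$. Our argument also gives the following criterion, in which red is subject only to a first moment condition.

\begin{theorem}\label{t:mean}
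Suppose that $\P_B\succcurlyeq t+\Exp(\beta)$, where $\beta>0$ and $0\le 2t\le\beta$. If
\[
2e\,\E\bigl[\max\{|R_0|,t\}\bigr]<\beta e^{2t/\beta},
\]
then blue wins. In particular, blue wins if $\P_B\succcurlyeq\Exp(\beta)$ for some $\beta>2e\,\E|R_0|$.
\end{theorem}

Let us say what is borrowed and what is different. From~\cite{BBLN} we take the scheme of raising a threshold in rounds while bounding blue from below and red from above (their `$\ell$-bounding argument'), together with the use of exponential bounds for blue. We depart from that paper in three ways.
\begin{enumerate}
\item We measure red by the sum of its lengths raised to the power $\log2/\log3$, which no recolouring can increase. The exponent is suggested by a Cantor set example in~\cite{BBLN}. The underlying inequality is familiar from the computation of the Hausdorff measure of the Cantor set~\cite{Falconer}, and M\'enard and Singh~\cite[Section~2.1]{MS} use it to bound the diameters of clusters in their closely related model of cumulative merging.
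\item We keep track of only the mean of the red bounds. A telescoping sum then replaces all the tail estimates.
\item We work on a half-line, so that we need to follow only the leftmost blue interval.
\end{enumerate}
No result from these papers is used in our proofs.

Section~\ref{s:prelim} contains three short lemmas about the dynamics. In Section~\ref{s:bound}, we describe a single round of the bounding scheme. Both theorems are proved in Section~\ref{s:main}, and we end with some remarks in Section~\ref{s:conc}.

\section{Preliminaries}\label{s:prelim}
We first show that we are free to choose the order of the recolourings. This is known~\cite{BBLN}; the proof below is a version of the usual uniqueness argument for stable matchings, as in~\cite{HPPS}. Two boundary-points that are deleted together are called \emph{partners}.

\begin{lemma}\label{l:order}
An interval that is recoloured in some sequence $\sigma$ of recolourings is recoloured in every complete sequence $\tau$.
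\end{lemma}
\begin{proof}
Let $I=(x,y]$ be recoloured in $\sigma$, and assume inductively that the claim holds for all intervals recoloured earlier in $\sigma$. Let $S$ be the finite set of initial boundary-points, other than $x$ and $y$, at distance at most $|I|$ from $I$. Before $\sigma$ recolours $I$, it must delete each point of $S$, with a partner other than $x$ and $y$. By induction, $\tau$ deletes each point of $S$ with that same partner.

Suppose that $\tau$ never recolours $I$. A boundary-point can only be deleted together with the nearest surviving one, so the first of $x$ and $y$ to be deleted in $\tau$ would have its partner in $S$, which is impossible. Thus $x$ and $y$ survive forever. But once $S$ has been deleted, $I$ is available for recolouring, and this contradicts the completeness of $\tau$.
\end{proof}

A \emph{block} is a union of finitely many consecutive intervals of the initial colouring, and we write $C+C'$ for the union of adjacent blocks. A recolouring is \emph{inside} a block if both the points it deletes are interior to the block. Note that recolourings inside disjoint blocks do not interfere with each other. A block is \emph{blue} if recolourings inside it can turn it into a single blue interval, and \emph{red-ended} if its first and last intervals are red.

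Set $s=\log2/\log3$, so that $3^s=2$. The \emph{potential} of a colouring of a block is
\[
\Bigl(\sum_{I}|I|^s\Bigr)^{1/s},
\]
where the sum is over its red intervals. The \emph{weight} $w(C)$ of a red-ended block $C$ is the least potential that can be reached by recolourings inside $C$. If $C_1,D_2,C_2,\dots,D_k,C_k$ are consecutive blocks, with the $C_i$ red-ended and the $D_i$ blue, then by treating each of them separately, we see that
\begin{equation}\label{e:sub}
w(C_1+D_2+C_2+\dots+D_k+C_k)^s\le w(C_1)^s+\dots+w(C_k)^s.
\end{equation}

\begin{lemma}\label{l:swallow}
Let $D$, $C$ and $D'$ be consecutive blocks, with $D$ and $D'$ blue and $C$ red-ended. If $w(C)<\min\{|D|,|D'|\}$, then the block $D+C+D'$ is blue.
\end{lemma}
\begin{proof}
We claim that a recolouring inside a block never increases its potential. This is clear if a red interval is recoloured. If a blue interval is recoloured, then red intervals of lengths $x\le y$ are replaced by one of length at most $2x+y$. By concavity, $(2x+y)^s-y^s$ decreases with $y$, and it equals $x^s$ when $y=x$. Hence $(2x+y)^s\le x^s+y^s$, as claimed.

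Now make $D$ and $D'$ monochromatic, and bring the potential of $C$ down to $w(C)$. From this point on, each red interval of $D+C+D'$ has length at most $w(C)$, and so is shorter than the two end intervals, which can only grow. As long as any red remains, a shortest interval of the block is therefore not at an end, and we may recolour it. After finitely many such steps, no red remains.
\end{proof}

Let us call $B_i$ \emph{good} if it is the first interval of arbitrarily long blue blocks.

\begin{lemma}\label{l:good}
If $B_0$ is good with positive probability, then blue wins.
\end{lemma}
\begin{proof}
The pairs $(|B_i|,|R_i|)$ are i.i.d., so by the ergodic theorem, there are almost surely good intervals arbitrarily far to the left. It is thus enough to show that if $B_i$ is good and has left endpoint $u$, then every point $z>u$ is eventually blue in every complete sequence $\tau$.

Each boundary-point to the right of $u$ is interior to a blue block starting at $u$, so some sequence deletes it with a partner to the right of $u$. By Lemma~\ref{l:order}, so does $\tau$. Consequently, $\tau$ never recolours an interval $(x,y]$ with $x\le u<y$, and so $B_i$ stays blue forever. Moreover, $\tau$ eventually deletes the finitely many boundary-points in $(u,z)$, after which $z$ lies in the same monochromatic interval as $B_i$.
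\end{proof}

\section{The bounding argument}\label{s:bound}
A \emph{labelled partition} is a partition of the positive half-line into consecutive blocks $D_0,C_0,D_1,C_1,\dots$, with the $D_i$ blue and the $C_i$ red-ended, together with \emph{blue labels} $\ell_i\le|D_i|$ and \emph{red labels} $r_i\ge w(C_i)$. Let $t\ge0$ and $\beta>0$, and let $X\ge t$ be a positive random variable with finite mean. A random labelled partition has \emph{type} $(t,\beta,X)$ if all its labels are independent, the blue labels have distribution $t+\Exp(\beta)$, and the red labels are distributed as $X$.

Given such a partition and a number $T>t$, a \emph{round with threshold $T$} proceeds as follows. If $\ell_0\le T$, then the round \emph{fails}. Otherwise, it \emph{succeeds}, and we perform two steps in turn.
\begin{enumerate}
\item Each maximal run $C_i+D_{i+1}+\dots+D_j+C_j$ whose blue labels are all at most $T$ becomes one red-ended block, with label $(r_i^s+\dots+r_j^s)^{1/s}$.
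\item In the resulting partition, each maximal run $D_i+C_i+\dots+C_{j-1}+D_j$ whose red labels are all at most $T$ becomes one blue block, with label $T+(\ell_i-T)+\dots+(\ell_j-T)$.
\end{enumerate}
The labels assigned in the first step are valid by~\eqref{e:sub}. After that step, every blue block is longer than $T$, so the runs in the second step are indeed blue, by repeated use of Lemma~\ref{l:swallow}. Their labels are valid because they are at most $\ell_i+\dots+\ell_j$.

To describe the effect of the round, let $\theta=e^{-(T-t)/\beta}$ and set
\[
Y=\bigl((X^{(1)})^s+\dots+(X^{(K)})^s\bigr)^{1/s}\quad\text{and}\quad q=\P(Y>T),
\]
where the $X^{(i)}$ are independent copies of $X$, and $K$ is independent of them with $\P(K=k)=\theta(1-\theta)^{k-1}$ for $k\ge1$. Note that $Y\ge t$, and that $q>0$ since $K$ is unbounded.

\begin{lemma}\label{l:round}
The round succeeds with probability $\theta$. Conditional on success, it produces a labelled partition of type $(T,\beta/q,X')$, where $X'$ is distributed as $Y$ conditioned on $Y>T$. Furthermore,
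\begin{equation}\label{e:mean}
\E Y\le\theta^{-2}\,\E X.
\end{equation}
\end{lemma}
\begin{proof}
Each blue label exceeds $T$ independently with probability $\theta$, and given that it does so, it has distribution $T+\Exp(\beta)$. So, given success, the labels after the first step are independent, the blue ones having distribution $T+\Exp(\beta)$ and the red ones being distributed as $Y$.

In the second step, each red-ended block survives independently with probability $q$, and the surviving labels are distributed as $X'$. Each new blue label exceeds $T$ by a sum of independent $\Exp(\beta)$ variables, the number of terms being geometric with mean $1/q$; such a sum has distribution $\Exp(\beta/q)$. The lengths of the runs are independent of each other and of the values of the surviving red labels, so the new labels are independent. All the runs in both steps are almost surely finite, as $\theta,q>0$.

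It remains to prove~\eqref{e:mean}. For positive $x_1,\dots,x_k$, the power mean inequality gives
\[
(x_1^s+\dots+x_k^s)^{1/s}\le k^{1/s-1}(x_1+\dots+x_k).
\]
The function $k^{1/s-1}$ is concave and agrees with $(k+1)/2$ at $k=1$ and $k=2$, so it is at most $(k+1)/2$ for every positive integer $k$. Therefore,
\[
\E Y\le\E X\sum_{k\ge1}\frac{k(k+1)}{2}\,\theta(1-\theta)^{k-1}=\theta^{-2}\,\E X.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{s:main}
We now run infinitely many rounds, and show that with positive probability none of them fails.

\begin{proposition}\label{p:iterate}
Suppose that, conditional on some event of positive probability, we have a labelled partition of type $(t,\beta,X)$ with
\begin{equation}\label{e:cond}
2t\le\beta\quad\text{and}\quad 2e\,\E X<\beta e^{2t/\beta}.
\end{equation}
Then blue wins.
\end{proposition}
\begin{proof}
By~\eqref{e:cond}, we may choose $\eps>0$ so small that $c=(t-\eps)/\beta$ satisfies
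\begin{equation}\label{e:c}
c\le\frac12\quad\text{and}\quad\frac{\E X}{\beta}\,e^{1-2c}\le\frac12.
\end{equation}
Let $t_n=t+n\eps$, and perform rounds with thresholds $t_1,t_2,\dots$. By Lemma~\ref{l:round}, given that the first $n$ rounds succeed, we have a labelled partition of some deterministic type $(t_n,\beta_n,X_n)$, where $\beta_0=\beta$ and $X_0=X$. Put
\[
y_n=\frac1{\beta_n},\qquad m_n=y_n\,\E X_n\qquad\text{and}\qquad S_n=\eps\sum_{j=0}^{n-1}y_j.
\]
The first $n$ rounds all succeed with (conditional) probability $e^{-S_n}$, and when they do, the first block is blue, starts with $B_0$ and has length at least $t_n$. By Lemma~\ref{l:good}, it therefore suffices to show that the sequence $(S_n)$ is bounded.

Let $\theta$, $Y$ and $q$ refer to the round with threshold $t_{n+1}$, so that $\theta=e^{-\eps y_n}$ and $y_{n+1}=qy_n$. As $Y\ge t_n$, it follows from~\eqref{e:mean} that
\begin{align*}
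m_{n+1}=y_n\,\E[Y;\,Y>t_{n+1}]&\le y_n\bigl(\E Y-t_n(1-q)\bigr)\\
&\le e^{2\eps y_n}m_n-t_n(y_n-y_{n+1}).
\end{align*}
Since $(y_n)$ is non-increasing, the quantities
\[
A_n=m_n+\sum_{j=0}^{n-1}t_j(y_j-y_{j+1})
\]
thus satisfy $A_{n+1}\le e^{2\eps y_n}A_n$, whence $A_n\le m_0e^{2S_n}$. On the other hand, $m_n\ge t_ny_n$ because $X_n\ge t_n$, so summation by parts gives
\[
A_n\ge ty_0+\eps(y_1+\dots+y_n)=c+S_{n+1}.
\]
Comparing these two bounds, we find that
\[
c+S_{n+1}\le\frac{\E X}{\beta}\,e^{2S_n}
\]
for all $n\ge0$. As $S_0=0$, it follows from~\eqref{e:c} by induction that $c+S_n\le1/2$ for all $n$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mean}]
Take $D_i=B_i$ and $C_i=R_i$, and let $r_i=\max\{|R_i|,t\}$. Enlarging the probability space if necessary, couple each $|B_i|$, independently, with a label $\ell_i\le|B_i|$ of distribution $t+\Exp(\beta)$. Now apply Proposition~\ref{p:iterate}.
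\end{proof}

The distribution $\Scr{G}(1)$ has mean $3$, so Theorem~\ref{t:mean} with $t=1$ already yields Theorem~\ref{t:main} with $\Lambda=14.2$. To get below $14$, we carry out one round explicitly before appealing to Proposition~\ref{p:iterate}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Both $\Scr{F}(\lambda)$ and $\Scr{G}(a)$ increase stochastically with their parameters. Coupling each initial interval independently with a label, we therefore obtain a labelled partition of type $(1,\Lambda,X)$, where $\P(X\ge x)=4/(1+x)^2$ for $x\ge1$. We have
\[
\E X=3,\qquad\P(X\le2)=\frac59\qquad\text{and}\qquad\E[X;\,X\le2]=\int_1^2\frac{8x\,dx}{(1+x)^3}=\frac79.
\]

Perform a round with threshold $2$, so that $\theta=e^{-1/\Lambda}$ and $0.926<\theta<0.927$. If $K\ge2$, then $Y\ge2^{1/s}=3$. Hence $Y\le2$ precisely when $K=1$ and $X^{(1)}\le2$. By Lemma~\ref{l:round}, given success, the new partition has type $(2,\Lambda/q,X')$, where
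\[
q=1-\frac{5\theta}{9}>0.485
\]
and
\[
q\,\E X'=\E Y-\E[Y;\,Y\le2]\le\frac{3}{\theta^2}-\frac{7\theta}{9}<3.5-0.72=2.78.
\]
Clearly $\Lambda/q\ge4$, and
\[
2e\,q\,\E X'<5.44\times2.78<15.13<\Lambda+4q+\frac{8q^2}{\Lambda}<\Lambda e^{4q/\Lambda}.
\]
Dividing by $q$, we see that the new type satisfies~\eqref{e:cond}, so blue wins by Proposition~\ref{p:iterate}.
\end{proof}

\section{Conclusion}\label{s:conc}
The Pareto distribution entered our proof only through the three numbers $3$, $5/9$ and $7/9$, and its tail played no further part. The hypothesis on blue is of a different nature: by the example of~\cite{BBLN} mentioned in the introduction, it cannot be replaced by any lower bound on the ratio of the blue mean to the red mean.

We have not tried to optimise our constants, and it would be interesting to know the least $\kappa$ such that blue wins whenever $\P_B\succcurlyeq\Exp(\beta)$ with $\beta>\kappa\,\E|R_0|$. Theorem~\ref{t:mean} shows that $\kappa\le2e$. In the other direction, the Monte Carlo computations of~\cite{BBLN} indicate that intervals of constant length $1$ defeat $\Exp(1.22)$, which would give $\kappa\ge1.22$.

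\begin{thebibliography}{9}

\bibitem{BBLN}
P.~Balister, B.~Bollob\'as, J.~Lee and B.~Narayanan, \emph{Coalescence on the real line}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1583--1619; arXiv:1610.07430.

\bibitem{BDG}
A.~J. Bray, B.~Derrida and C.~Godr\`eche, \emph{Non-trivial algebraic decay in a soluble model of coarsening}, Europhys. Lett. \textbf{27} (1994), 175--180.

\bibitem{Falconer}
K.~J. Falconer, \emph{The geometry of fractal sets}, Cambridge University Press, 1985.

\bibitem{GM}
Th.~Gallay and A.~Mielke, \emph{Convergence results for a coarsening model using global linearization}, J. Nonlinear Sci. \textbf{13} (2003), 311--346; arXiv:math/0209208.

\bibitem{HPPS}
A.~E. Holroyd, R.~Pemantle, Y.~Peres and O.~Schramm, \emph{Poisson matching}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{45} (2009), 266--287; arXiv:0712.1867.

\bibitem{MS}
L.~M\'enard and A.~Singh, \emph{Percolation by cumulative merging and phase transition for the contact process on random graphs}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 1189--1238; arXiv:1502.06982.

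\end{thebibliography}

\end{document}
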